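\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\bar}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\triple}{{\bm\tau}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Vexillary signed permutations and separating chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Fulton characterized vexillary signed permutations by triples, by essential sets, by embeddings in symmetric groups, and by nine signed patterns. We give a short, self-contained proof of their theorem. It rests on one further characterization: the inversions of the permutation, viewed as rectangles in the plane, can all be pierced by a single chain of lattice points.
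\end{abstract}

\maketitle

\section*{Introduction}

The {\em vexillary permutations} of Lascoux and Sch\"utzenberger \cite{ls} are those with no subsequence in the relative order $[2\;1\;4\;3]$. The notion has been carried over to signed permutations in two ways. Billey and Lam \cite{bl} asked when the type B Stanley symmetric function is a single Schur $P$-function, and found that the answer is governed by nine signed patterns. Anderson and Fulton \cite{af0}, motivated by Pfaffian formulas for degeneracy loci, built a signed permutation $w(\triple)$ out of a list $\triple$ of rank conditions, called a {\em triple}. The agreement of the two classes is part of the main theorem of \cite{af}. (Triples, essential positions and signed patterns are defined in the sections where they are used.)

\begin{thm*}[Anderson--Fulton]
For $w\in W_n$, these five conditions are equivalent.
\begin{enumerate}
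\item There is a triple $\triple$ with $w=w(\triple)$. \label{c.def}

\smallskip

\item Listed in a suitable order, the essential positions $(p_i,q_i)$ of $w$ satisfy $p_1\geq\cdots\geq p_s>0$ and $q_1\geq\cdots\geq q_s>0$. \label{c.ess}

\smallskip

\item The permutation $\iota(w)\in S_{2n+1}$ avoids $[2\;1\;4\;3]$. \label{c.odd}

\smallskip

\item The permutation $\iota'(w)\in S_{2n}$ avoids $[2\;1\;4\;3]$. \label{c.even}

\smallskip

\item None of the following signed patterns occurs in $w$: \label{c.pat}
\begin{gather*}
[2\;1],\quad [\bar3\;2\;\bar1],\quad [\bar4\;\bar1\;\bar2\;3],\quad [\bar4\;1\;\bar2\;3],\quad [\bar3\;\bar4\;\bar1\;\bar2],\\
[\bar3\;\bar4\;1\;\bar2],\quad [\bar2\;\bar3\;4\;\bar1],\quad [2\;\bar3\;4\;\bar1],\quad [3\;\bar4\;\bar1\;\bar2].
\end{gather*}
\end{enumerate}
\end{thm*}

The purpose of this note is to give a simpler proof. Say that a point $(p,q)\in\Z^2$ {\em separates} an inversion $i<j$, $w(i)>w(j)$, if $i<p\leq j$ and $w(i)>-q\geq w(j)$. Ordering $\Z^2$ componentwise, we add one condition to the list:
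\begin{enumerate}\setcounter{enumi}{5}
\item {\it There is a chain in $\Z^2$ such that each inversion of $\iota(w)$ is separated by one of its points.} \label{c.sep}
\end{enumerate}
An occurrence of $[2\;1\;4\;3]$ is a pair of inversions that no chain can separate, while the construction of $w(\triple)$ is a recipe for filling in a permutation around a separating chain. These two observations give \eqref{c.ess} $\Leftrightarrow$ \eqref{c.odd} $\Leftrightarrow$ \eqref{c.sep} (Proposition~\ref{p.chain} and Lemma~\ref{l.ess}) and \eqref{c.def} $\Leftrightarrow$ \eqref{c.sep} (Theorem~\ref{t.triples}). The equivalences \eqref{c.odd} $\Leftrightarrow$ \eqref{c.even} $\Leftrightarrow$ \eqref{c.pat} are Proposition~\ref{p.patterns}. No outside result is used.

The proof in \cite{af} tracks the descents of $w(\triple)$ through each sub-step of the construction, identifies its inverse, and from this computes its essential set. For the converse it quotes two theorems from \cite{fulton} and \cite{a}: the essential-set criterion for vexillary permutations, and the fact that a permutation is determined by its essential set. Here neither the descents nor the essential set of $w(\triple)$ need be computed, and the triple of a given $w$ is read directly from a chain. For the patterns, \cite{af} runs through the ways of assigning signs to the positions and values of $[2\;1\;4\;3]$, and the even embedding requires the same analysis again. We reduce to one configuration, which yields a $3\times3$ table and handles both embeddings at once.

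Several ingredients come from earlier work. The equivalence of (a) and (b) in Proposition~\ref{p.chain} is due to Fulton \cite[\S9]{fulton}, and \eqref{c.sep} is a relaxation of his criterion. The symmetry of corners is \cite[Lemma~1.1]{a}, and the symmetric description of $w(\triple)$ appears in the proof of \cite[Lemma~2.3]{af}. Our reduction in \S\ref{s.patterns} is close to \cite[Lemmas~2.1 and~2.2]{gh}, where Gao and H\"anni show that one quadrant of the permutation matrix can be ignored when looking for $[2\;1\;4\;3]$; the table condenses the surviving cases of \cite[Proposition~3.1]{af}. That \eqref{c.even} can be expressed by {\em some} list of signed patterns is an instance of a general result of Egge; see the survey in \cite[\S3]{llt}.

\medskip
\noindent
{\it Notation.}
We write $\bar a$ for $-a$. An element of $W_n$ is a bijection $w$ of $\Z$ with $w(\bar\imath)=\bar{w(i)}$ for all $i$ and $w(i)=i$ for $i>n$. Its \define{entries} are the values $w(i)$ for $i>0$. The permutation $\iota(w)$ is the word $w(\bar n)\cdots w(0)\cdots w(n)$, and $\iota'(w)$ is the same word with $w(0)=0$ deleted.

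The coordinates of a point $A\in\Z^2$ are its \define{column} $x_A$ and its \define{row} $y_A$. We write $A\leq B$ if $x_A\leq x_B$ and $y_A\leq y_B$, and $A\ll B$ if both inequalities are strict. A \define{chain} is a finite set of points totally ordered by $\leq$. A point is \define{positive} if both its coordinates are.

\section{Inversions and essential sets}\label{s.inversions}

The \define{dots} of $w$ are the points $(i,\bar{w(i)})$ for $i\in\Z$. Every row and every column holds exactly one dot, the origin is a dot, and the negative of a dot is a dot. Because of the sign in the second coordinate, an \define{inversion} of $\iota(w)$ is a pair of dots $A\ll B$. (Dots outside $[-n,n]^2$ belong to no such pair.) A point $c$ \define{separates} the inversion if $A\ll c\leq B$. An occurrence of $[2\;1\;4\;3]$ in $\iota(w)$ consists of four dots with
\begin{equation}\label{e.2143}
  A\ll B,\qquad C\ll D,\qquad x_B<x_C,\qquad y_D<y_A .
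\end{equation}

\begin{definition}
A point $c=(p,q)$ is a \define{corner} of $w$ if the dots in column $p$ and row $q$ are both $\geq c$, and the dots in column $p-1$ and row $q-1$ are both $\ll c$.
\end{definition}

There are finitely many corners, since there are finitely many inversions. Define the \define{reflection} of $c$ to be $c^*=(1,1)-c$. Then
\begin{equation}\label{e.reflect}
  A\ll c\leq B \quad\Longleftrightarrow\quad -B\ll c^*\leq -A,
\end{equation}
and it follows that the reflection of a corner is a corner.

\begin{proposition}\label{p.chain}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\iota(w)$ avoids $[2\;1\;4\;3]$;
\item[(b)] the corners of $w$ form a chain;
\item[(c)] some chain separates all inversions.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) $\Rightarrow$ (b). Suppose $(p,q)$ and $(p',q')$ are corners with $p<p'$ and $q>q'$. Let $A,B,C,D$ be the dots in row $q-1$, column $p$, column $p'-1$, and row $q'$, respectively. Then $A\ll(p,q)\leq B$ and $C\ll(p',q')\leq D$. Also $x_B\leq x_C$ and $y_D\leq y_A$, and these inequalities are strict because $y_B>y_C$ and $x_D>x_A$ show that $B\neq C$ and $D\neq A$. So \eqref{e.2143} holds.

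(b) $\Rightarrow$ (c). We show that any inversion $A\ll B$ is separated by a corner. Consider the points $c=(p,q)$ which separate it and for which the dots in column $p$ and row $q$ are both $\geq c$. One such point is $B$; choose a minimal one. If $p-1=x_A$, the dot in column $p-1$ is $A\ll c$. If $p-1>x_A$, the dot in column $p-1$ is again $\ll c$, for otherwise $(p-1,q)$ would be a smaller choice. The same argument applies to row $q-1$, so $c$ is a corner.

(c) $\Rightarrow$ (a). If $(p,q)$ and $(p',q')$ separate the two inversions in \eqref{e.2143}, then $p\leq x_B<x_C<p'$ and $q'\leq y_D<y_A<q$. Two such points cannot lie in a chain.
\end{proof}

It remains to match corners with essential positions, whose definition we recall from \cite{a,af}. The {\em diagram} of $\iota(w)$ is the set of boxes $(a,b)$ with $w(b)>a$ and $w^{-1}(a)>b$, and the {\em extended diagram} of $w$ is the part where $b<0$. A box $(a,b)$ of the extended diagram is a {\em SE corner} if neither $(a+1,b)$ nor $(a,b+1)$ is in the extended diagram. Let $r_w(p,q)$ be the number of dots $\geq(p,q)$. The pair $(p,q)$ is an \define{essential position} if $(q-1,\bar p)$ is a SE corner, unless
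\begin{enumerate}
\item[(i)] $p=1$ and $q<0$; or
\item[(ii)] $p>1$, $q>0$, the box $(\bar q,\bar p)$ is also a SE corner, and we have $r_w(p,q)=r_w(p,1-q)-q+1$.
\end{enumerate}

\begin{lemma}\label{l.ess}
Condition \eqref{c.ess} holds if and only if the corners of $w$ form a chain.
\end{lemma}

\begin{proof}
Let $c=(p,q)$ with $p>0$. The box $(q-1,\bar p)$ is in the diagram exactly when the dot in column $p$ is $\geq c$ and the dot in row $q-1$ is $\ll c$. Given this, $(q,\bar p)$ is outside the diagram exactly when the dot in row $q$ is $\geq c$, and $(q-1,\bar p+1)$ is outside exactly when the dot in column $p-1$ is $\ll c$. Passing to the extended diagram waives the last requirement for $p=1$, where it reads $q>0$. Exception (i) restores it, as $q=0$ is already ruled out by the requirement on row $q$. So the essential positions are the corners with $p>0$, less those discarded by (ii).

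Assume \eqref{c.ess}. A corner with $p>0\geq q$ would not be discarded, so there is none, and hence (ii) never applies. Thus the corners with $p>0$ form a chain of positive points. The other corners are their reflections, which are $\leq(0,0)$, so all the corners form a chain. Conversely, if they do, a corner $(p,q)$ with $p>0$ is comparable with $(1-p,1-q)$. This forces $q>0$, and \eqref{c.ess} follows.
\end{proof}

\section{Triples and separating chains}\label{s.triples}

Call a dot \define{upper} if it is positive, and \define{lower} if its negative is upper. An upper dot $(x,y)$ records a negative entry $\bar y$ in position $x$.

A \define{triple} $\triple=(\bk,\bp,\bq)$ consists of integers $0=k_0<k_1<\cdots<k_s$ and positive points $c_1\geq\cdots\geq c_s$, where $c_i=(p_i,q_i)$, such that
\begin{equation}\label{e.triple}
  k_i-k_{i-1}\leq (p_{i-1}-p_i)+(q_{i-1}-q_i) \qquad\text{for }1<i\leq s.
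\end{equation}
We allow $s=0$. The signed permutation $w(\triple)$ is built in steps \cite[\S2]{af}. For $i=1,\ldots,s$, Step $i$ takes the $k_i-k_{i-1}$ largest unused integers $\leq\bar{q_i}$ and writes them, in increasing order, in the first vacant positions $\geq p_i$. At the end, the positive integers whose negatives were not used go into the vacant positions, in increasing order.

In terms of dots, call a row or column {\em free} if no dot has yet been put in it. Then Step $i$ puts $k_i-k_{i-1}$ dots in the first free columns $\geq p_i$ and the first free rows $\geq q_i$, arranged so that they descend from left to right. These steps produce all the upper dots of $w(\triple)$.

Note that if $w$ has entries $\beta>\alpha>0$ with $\beta$ to the left of $\alpha$, then $\bar\alpha\;\bar\beta\;\beta\;\alpha$ is an occurrence of $[2\;1\;4\;3]$ in $\iota'(w)$, and so in $\iota(w)$. Either of \eqref{c.odd} and \eqref{c.even} therefore implies that the positive entries of $w$ increase.

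\begin{lemma}\label{l.quadrant}
Suppose the positive entries of $w$ increase. Then in every inversion $A\ll B$, either $B$ is upper or $A$ is lower.
\end{lemma}

\begin{proof}
The dots which are neither upper nor lower are the dots of the positive entries, their negatives, and the origin. They descend from left to right, so one of $A,B$ is upper or lower. If $A$ is upper then so is $B$, and if $B$ is lower then so is $A$.
\end{proof}

\begin{theorem}\label{t.triples}
We have $w=w(\triple)$ for some triple $\triple$ if and only if some chain separates all inversions of $\iota(w)$.
\end{theorem}

\begin{proof}
Suppose $w=w(\triple)$, and let $L_i$ be the set of dots placed in Step $i$; they are all $\geq c_i$. For $i>1$, the dots placed earlier are $\geq c_{i-1}$, so the columns in $[p_i,p_{i-1})$ and the rows in $[q_i,q_{i-1})$ are free when Step $i$ begins. Reading $L_i$ from left to right, any dot among the first $p_{i-1}-p_i$ is thus to the left of column $p_{i-1}$, and any dot among the last $q_{i-1}-q_i$ is below row $q_{i-1}$. By \eqref{e.triple} this accounts for all of $L_i$, so {\em no dot of $L_i$ is $\geq c_{i-1}$}.

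Now take an inversion $A\ll B$ with $B\in L_i$. The dot $A$ is not in $L_i$, since $L_i$ descends, and it was not placed earlier, since that would give $c_{i-1}\leq A\leq B$. Its column and row are therefore free after Step $i$. But that step leaves no free column in $[p_i,x_B]$ and no free row in $[q_i,y_B]$. Hence $A\ll c_i\leq B$. So the $c_i$ separate every inversion with $B$ upper, and by \eqref{e.reflect} the $c_i^*$ separate every inversion with $A$ lower. By Lemma~\ref{l.quadrant}, the chain $c_1\geq\cdots\geq c_s\geq c_s^*\geq\cdots\geq c_1^*$ separates all inversions.

Conversely, suppose a chain $\Gamma$ separates all inversions. An upper dot $B$ forms an inversion with the origin, so there is a largest point $c(B)\in\Gamma$ with $c(B)\leq B$, and it is positive. Any point of $\Gamma$ separating an inversion $A\ll B$ is $\leq c(B)$, so
\begin{equation}\label{e.key}
  A\ll B \quad\Longrightarrow\quad A\ll c(B) \qquad\text{for every dot }A.
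\end{equation}
Let $c_1>\cdots>c_s$ be the distinct points of the form $c(B)$, write $c_i=(p_i,q_i)$, and let $L_i$ be the set of upper dots $B$ with $c(B)=c_i$. Then $L_1\cup\cdots\cup L_i$ is the set of all dots $\geq c_i$; let $k_i$ be its size. For $i>1$, each dot of $L_i$ has its column in $[p_i,p_{i-1})$ or its row in $[q_i,q_{i-1})$. This gives \eqref{e.triple}, so we have a triple $\triple$.

By \eqref{e.key}, $L_i$ contains no inversion, so it descends from left to right. Suppose $B\in L_i$, and $A$ is a dot with $p_i\leq x_A<x_B$. Then \eqref{e.key} rules out $A\ll B$, so $y_A>y_B$ and $A\geq c_i$. Thus every column in $[p_i,x_B]$ is occupied by $L_1\cup\cdots\cup L_i$. In other words, $L_i$ lies in the first $k_i-k_{i-1}$ columns $\geq p_i$ left free by $L_1,\ldots,L_{i-1}$, and the same holds for rows. By induction on $i$, Step $i$ of the construction of $w(\triple)$ places exactly $L_i$. So $w$ and $w(\triple)$ have the same negative entries in the same positions. Finally, $\iota(w)$ avoids $[2\;1\;4\;3]$ by Proposition~\ref{p.chain}, so the positive entries of $w$ increase, and $w=w(\triple)$.
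\end{proof}

\begin{remark}
When $\Gamma$ is the chain of corners, every positive corner $c=(p,q)$ is of the form $c(B)$. Indeed, the next larger corner, if there is one, exceeds $c$ in its column or in its row, and one takes $B$ to be the dot in column $p$ or in row $q$ accordingly. The triple obtained then consists of the essential positions of $w$, with $k_i=r_w(p_i,q_i)$. For instance, $w=\bar4\;1\;\bar3\;\bar2$ has positive corners $c_1=(3,2)$ and $c_2=(1,2)$, with $L_1=\{(3,3),(4,2)\}$ and $L_2=\{(1,4)\}$, so $\bk=(2,3)$.
\end{remark}

\section{Pattern avoidance}\label{s.patterns}

A signed pattern $\pi\in W_m$ \define{occurs} in $w$ if $w(1)\cdots w(n)$ has a subsequence of length $m$ with the same signs as $\pi(1)\cdots\pi(m)$, and with absolute values in the same relative order. In particular, $w$ avoids $[2\;1]$ exactly when its positive entries increase.

\begin{proposition}\label{p.patterns}
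Conditions \eqref{c.odd}, \eqref{c.even}, and \eqref{c.pat} are equivalent.
\end{proposition}

\begin{proof}
Call an occurrence \eqref{e.2143} {\em special} if $B$ and $D$ are both upper. Equivalently, it is a subsequence
\[
  \bar\beta\;\;\bar\gamma\;\;h\;\;\bar\alpha, \qquad\text{with } 0<\alpha<\beta<\gamma \text{ and } h>\bar\alpha,
\]
whose last three terms are in positive positions. It does not involve $0$, so it is also an occurrence in $\iota'(w)$.

We first observe that {\em if $w$ avoids $[2\;1]$ and $\iota(w)$ contains $[2\;1\;4\;3]$, then there is a special occurrence}. Take dots as in \eqref{e.2143}. We cannot have $B$ upper and $C$ lower, since $x_B<x_C$, nor $D$ upper and $A$ lower, since $y_D<y_A$. Applying Lemma~\ref{l.quadrant} to both inversions, we find that $B,D$ are both upper or $A,C$ are both lower. In the second case $-D,-C,-B,-A$ is a special occurrence.

Next we translate special occurrences into signed patterns. One of $\beta,\bar\beta$ is an entry of $w$, and $\bar\beta$ precedes $\bar\gamma$ in $\iota(w)$ exactly when this entry is either $\bar\beta$, to the left of $\bar\gamma$, or $\beta$, in any position. If $\beta$ stands between $\bar\gamma$ and $\bar\alpha$, or if $\alpha<h<\gamma$, then $w$ contains $[\bar3\;2\;\bar1]$. Otherwise there are three possibilities for $\pm\beta$ and three for $h$, and the four entries form the pattern shown:
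\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|ccc}
 & \bar\beta\;\bar\gamma\;h\;\bar\alpha & \beta\;\bar\gamma\;h\;\bar\alpha & \bar\gamma\;h\;\bar\alpha\;\beta \\ \hline
\bar\alpha<h<0 & [\bar3\;\bar4\;\bar1\;\bar2] & [3\;\bar4\;\bar1\;\bar2] & [\bar4\;\bar1\;\bar2\;3] \\
0<h<\alpha & [\bar3\;\bar4\;1\;\bar2] & [3\;\bar4\;1\;\bar2]^\dagger & [\bar4\;1\;\bar2\;3] \\
h>\gamma & [\bar2\;\bar3\;4\;\bar1] & [2\;\bar3\;4\;\bar1] & [\bar3\;4\;\bar1\;2]^\dagger
\end{array}
\]
Conversely, each pattern in the table gives a special occurrence, as its row and column headings show, and so does $[\bar3\;2\;\bar1]$, with $h=\beta$.

The two patterns marked $\dagger$ contain $[2\;1]$, and the other seven are the patterns of length four in \eqref{c.pat}. Hence \eqref{c.pat} says precisely that $w$ avoids $[2\;1]$ and has no special occurrence. Both $[2\;1]$ and a special occurrence produce $[2\;1\;4\;3]$ in $\iota'(w)$, so \eqref{c.even} $\Rightarrow$ \eqref{c.pat}. The observation above gives \eqref{c.pat} $\Rightarrow$ \eqref{c.odd}, and \eqref{c.odd} $\Rightarrow$ \eqref{c.even} because $\iota'(w)$ is a subword of $\iota(w)$.
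\end{proof}

Together with Proposition~\ref{p.chain}, Lemma~\ref{l.ess}, and Theorem~\ref{t.triples}, this proves the theorem of the introduction.

\end{document}
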